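# A short proof of the universal property of the K-theory of Waldhausen ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick proved that algebraic K-theory is the initial additive functor on Waldhausen ∞-categories that receives a map from the space of objects. We give a short, self-contained proof, including a proof of the additivity theorem. Universality comes from a telescoping sum in an abelian group. Additivity comes from one pushout on the edgewise subdivision. The same two arguments give Barwick's formula for the additivization of an arbitrary theory with values in an ∞-topos.

## 1. Introduction

### The theorem

A *Waldhausen ∞-category* is a small ∞-category $C$ with a zero object and a subcategory of *cofibrations* ($\rightarrowtail$). The cofibrations include the equivalences and all maps $0\to A$, and their pushouts exist and are cofibrations. An *exact* functor preserves zero objects, cofibrations, and pushouts along cofibrations. These form the ∞-category $\mathrm{Wald}$. We write $\iota C$ for the maximal ∞-groupoid in $C$, and $\mathrm{Spc}$ for the ∞-category of spaces.

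Call a square $(A\to B)\to(A'\to B')$ in $C$ **good** if $A\to B$, $A\to A'$ and the *corner map* $B\cup_AA'\to B'$ are cofibrations. All four sides of a good square are cofibrations, and its transpose is good. Let $EC$ be the ∞-category of cofibrations $A\rightarrowtail B$, with the good squares as its cofibrations. The functors $s,m,q\colon EC\to C$ send $A\rightarrowtail B$ to $A$, $B$ and $B/A$ respectively.

A functor $F$ on $\mathrm{Wald}$ is *reduced* if $F(0)$ is terminal, and *finitary* if it preserves filtered colimits. As in [Bar, Introduction], a reduced functor is **additive** if both maps
$$(F(s),F(q)),\ (F(s),F(m))\colon F(EC)\longrightarrow F(C)\times F(C)$$
are equivalences for all $C$.

Let $\mathrm{Ar}[n]$ be the poset of pairs $(i,j)$ with $0\le i\le j\le n$. Let $S_nC\subset\mathrm{Fun}(\mathrm{Ar}[n],C)$ be the full subcategory of those $x$ such that, for all $i\le j\le k$:

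- $x_{ii}$ is zero and $x_{ij}\to x_{ik}$ is a cofibration;
- the square $(x_{ij}\to x_{ik})\to(x_{jj}\to x_{jk})$ is a pushout.

This is Waldhausen's construction. Restriction to the row $i=0$ identifies it with Barwick's totally filtered objects. A monotone map $\theta$ acts by restriction $\theta^*$, and an inequality $\theta\le\theta'$ gives a natural map $\theta^*x\to\theta'^*x$. Put
$$K(C)=\Omega|\iota S_\bullet C|.$$
Since $S_0C\simeq0$ and $S_1C\simeq C$, the 1-skeleton gives a map $\Sigma\iota\to|\iota S_\bullet|$. Let $\eta\colon\iota\to K$ be its adjoint.

**Theorem A** (Barwick's Universal Additivity Theorem). *The functor $K$ is additive and finitary. For every additive $G\colon\mathrm{Wald}\to\mathrm{Spc}$, finitary or not,*
$$\eta^*\colon\mathrm{Map}(K,G)\longrightarrow\mathrm{Map}(\iota,G)$$
*is an equivalence. Thus $K$ is initial among additive functors under $\iota$.*

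We also prove the general form of the theorem, which is Barwick's formula for additivization as a Goodwillie differential [Bar, §7].

**Theorem B.** *Let $\mathcal T$ be an ∞-topos. The inclusion of additive functors into reduced functors $\mathrm{Wald}\to\mathcal T$ has a left adjoint $D$, given by*
$$D\phi\simeq\operatorname*{colim}_n\Omega^n\phi_n,\qquad \phi_0=\phi,\quad \phi_{n+1}=|\phi_nS_\bullet|.$$
*If $\phi$ is finitary, so is $D\phi$. If $\phi$ preserves finite products, then $D\phi\simeq\Omega|\phi S_\bullet|$.*

### Previous proofs

Barwick [Bar] shows that $\mathrm{Wald}$ is compactly generated, forms its nonabelian derived ∞-category, and localizes that to a "fissile" derived ∞-category. He identifies suspension there with $S_\bullet$ and applies Goodwillie calculus. The principle that $S_\bullet$ is a suspension also underlies the theorems of Tabuada [Tab] for dg categories and of Blumberg, Gepner and Tabuada [BGT] for stable ∞-categories.

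The simplest general argument I know is Steimle's [Ste]. It is written for ordinary Waldhausen categories and, as he notes, transfers to other settings. It takes the additivity theorem as input and studies the operator $TF=\Omega|FS_\bullet|$ in three steps:

1. Prove that $F\simeq TF$ for additive $F$, using the Bousfield–Friedlander theorem.
2. Commute $\Omega$ with realization in $T^2F$, using that theorem again.
3. Compare the two maps $TF\to T^2F$ by interchanging two copies of $S_\bullet$.

Hebestreit, Lachmann and Steimle [HLS] give short proofs of both additivity and universality for stable ∞-categories.

The additivity theorem for $S_\bullet$ is due to Waldhausen [Wal]. His proof and McCarthy's [McC] use versions of Quillen's Theorems A and B. So does the proof of Fiore and Pieper [FP] for Waldhausen ∞-categories. For ordinary categories, Grayson [Gra] avoided these theorems by constructing an explicit homotopy on a subdivision.

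### What is new

The theorems are Barwick's, apart from dropping the finitary hypothesis. The contribution is the proof.

**Universality (§3)** is reduced to the identity (2) below, in the abelian group of homotopy classes of transformations from $\iota S_n$ to an additive functor. The identity follows from naturality and does not use the additivity theorem. This replaces all three steps above. In proving Theorem A we never iterate $S_\bullet$, and we never need a Waldhausen structure on $S_nC$.

**Additivity (§4)** combines Grayson's idea of subdividing with Waldhausen's device of pushing out an extension along its subobject. In the form given here, the homotopy is one restriction of diagrams followed by one fixed pushout functor. It therefore works in ∞-categories without coherence arguments, and uses neither of Quillen's theorems.

Theorem A is proved in §§2–5 and Theorem B in §6. No result of K-theory is quoted. Barwick's derived ∞-categories, and his structure results about them, are not needed and are not reproved.

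### Standard facts used

**(F1)** Geometric realization preserves finite products of spaces. A bisimplicial object can be realized diagonally or one variable at a time. An augmented simplicial object with an extra degeneracy is a colimit diagram. See [HTT, 5.5.8.4, 5.5.8.11, 6.1.3.16].

**(F2)** If $\mathcal A$ is semiadditive, the forgetful functor from finite-product-preserving functors $\mathcal A\to\mathrm{CMon}(\mathrm{Spc})$ to finite-product-preserving functors $\mathcal A\to\mathrm{Spc}$ is an equivalence [GGN, §2]. The functor $\Omega^\infty$ identifies connective spectra with grouplike commutative monoids [HA, 5.2.6.26].

**(F3)** Adjoining zero objects or pushouts to a diagram is inverse to a restriction functor that is an equivalence [HTT, 4.3.2.15].

Our constructions on diagrams consist of restrictions along maps of posets and of adjoining zero objects and pushouts along cofibrations. By (F3) they are natural in $C$, as are the usual equivalences between iterated pushouts.

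Since $0$ is a zero object of $\mathrm{Wald}$, reduced functors and the transformations between them are canonically pointed. Colimits of reduced functors are formed objectwise in pointed spaces. Mapping spaces between functors are taken in a larger universe.

## 2. Two routine lemmas

Let $PC$ be the ∞-category of spans $U\leftarrow A\rightarrowtail B$. A map of spans is a cofibration if its image under the projection $PC\to C\times EC$ is one. Define
$$\mathrm{po}\colon PC\to EC,\qquad (U\leftarrow A\rightarrowtail B)\mapsto(U\rightarrowtail U\cup_AB),$$
$$\sigma\colon C\times C\to EC,\qquad (U,B)\mapsto(U\rightarrowtail U\vee B).$$
Note that $(s,q)\sigma\simeq\mathrm{id}$.

**Lemma 1.** *$EC$ and $PC$ are Waldhausen ∞-categories, with zero objects and pushouts along cofibrations computed pointwise. The functors $s,m,q,\sigma,\mathrm{po}$ are exact.*

*Proof.* Equivalences and maps out of zero in $EC$ are good. A composite of good squares has corner map
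$$B\cup_AA''\to B'\cup_{A'}A''\rightarrowtail B''.$$
The first arrow is a cobase change of $B\cup_AA'\rightarrowtail B'$, so the composite square is good.

Now push out a good square pointwise along a map $(A\rightarrowtail B)\to(U\rightarrowtail V)$. The new corner map $V\cup_AA'\to V\cup_BB'$ is again a cobase change of $B\cup_AA'\rightarrowtail B'$, so the new square is good. This proves the assertions about $EC$, and those about $PC$ follow.

The functor $\mathrm{po}$ preserves zero objects and pointwise pushouts because colimits commute. To see that it preserves cofibrations, apply the preceding paragraph to the transposed square $(A\rightarrowtail A')\to(B\rightarrowtail B')$ and the map $(A\rightarrowtail A')\to(U\rightarrowtail U')$. Exactness of $s$ and $m$ is clear. The functors $q$ and $\sigma$ are obtained from $m\circ\mathrm{po}$ and $\mathrm{po}$ by setting $U=0$ and $A=0$ respectively. ∎

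The product $C\times C'$ is also the coproduct in $\mathrm{Wald}$. Indeed, $(A,B)\simeq(A,0)\vee(0,B)$, so restriction of exact functors to the two factors has inverse $(f,g)\mapsto f\,\mathrm{pr}_1\vee g\,\mathrm{pr}_2$. Thus $\mathrm{Wald}$ is semiadditive. By (F2), a functor $\mathrm{Wald}\to\mathrm{Spc}$ that preserves finite products takes values in commutative monoids, with addition induced by $\vee$.

**Lemma 2.**

(a) *A reduced functor $F\colon\mathrm{Wald}\to\mathrm{Spc}$ is additive if and only if it preserves finite products, is grouplike, and inverts $(s,q)\colon EC\to C\times C$ for all $C$. In that case*
$$F(m)\simeq F(s)+F(q)\quad\text{as transformations }F\circ E\to F.\tag{1}$$

(b) *$\Omega^\infty$ identifies additive functors with the functors from $\mathrm{Wald}$ to connective spectra that preserve finite products and invert $(s,q)$. In particular, $\Omega$ is an equivalence from additive functors with connected values to all additive functors.*

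*Proof.* (a) The functor $C\times C'\to E(C\times C')$ given by $(A,B)\mapsto\sigma((A,0),(0,B))$ has retraction $(\mathrm{pr}_1s,\mathrm{pr}_2q)$. Together with the inclusions and projections of the factors, this exhibits $F(C\times C')\to F(C)\times F(C')$ as a retract of
$$(F(s),F(q))\colon F(E(C\times C'))\to F(C\times C')^2.$$
So additive functors preserve finite products.

In either direction we may therefore assume that $F$ preserves finite products and inverts $(s,q)$. Then $F(\sigma)$ is a natural equivalence, and (1) follows from $m\sigma=\mathrm{pr}_1\vee\mathrm{pr}_2$. Under $F(\sigma)$, the map $(F(s),F(m))$ becomes the shear map $(a,b)\mapsto(a,a+b)$. This is an equivalence exactly when $F(C)$ is grouplike.

(b) The first statement follows from (a) and (F2). The second holds because $\Omega$ is an equivalence from 1-connective spectra to connective spectra. ∎

## 3. Universality: a telescoping sum

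Write $X_n=\iota S_n$. This is a simplicial object in reduced functors, with $X_0\simeq *$ and $X_1\simeq\iota$.

**Proposition 3.** *For every additive $H$, the restriction $\mathrm{Map}(|X|,H)\to\mathrm{Map}(\Sigma X_1,H)$ is an equivalence.*

*Proof.* For $1\le k\le n$, let $u_k\colon X_1\to X_n$ be induced by the map $[n]\to[1]$ that sends $i$ to $0$ exactly when $i<k$. Let $v_k\colon X_n\to X_1$ be induced by the edge $\{k-1,k\}\subset[n]$.

The map $\Sigma X_1\to|X|$ is the realization of the simplicial map $(\Delta^1/\partial\Delta^1)\wedge X_1\to X$. In degree $n$ this is $(u_1,\dots,u_n)\colon\bigvee_{k=1}^nX_1\to X_n$. So it suffices to show that
$$u^*\colon\mathrm{Map}(X_n,H)\to\mathrm{Map}(X_1,H)^n$$
is an equivalence. This is a map of grouplike commutative monoids. Its effect on $\pi_r$ is the effect on $\pi_0$ of the same map for the additive functor $\Omega^rH$. It is therefore enough to treat $\pi_0$.

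The composite $v_ku_l$ is the identity if $k=l$, and otherwise factors through $X_0$. Hence $(\alpha_k)\mapsto\sum_k\alpha_kv_k$ is a right inverse of $\pi_0u^*$. It remains to prove that
$$\alpha=\sum_{k=1}^n\alpha\,u_kv_k\qquad\text{for every }\alpha\in\pi_0\mathrm{Map}(X_n,H).\tag{2}$$

Define $p_k\colon[n]\to[n]$ by $p_k(i)=\min(i,k)$. For $x\in S_nC$, consider the arrow
$$\delta_kx=(p_{k-1}^*x\to p_k^*x).$$
Its entry at $(i,j)$ is
$$\begin{cases}
x_{ij}=x_{ij}&\text{if }j<k,\\
x_{i,k-1}\rightarrowtail x_{ik}&\text{if }i<k\le j,\\
0\to0&\text{if }k\le i.
\end{cases}\tag{3}$$
The step from $(i,j)$ to $(i,j+1)$ is a good square, since its corner map is either an equivalence or $x_{i,k-1}\rightarrowtail x_{ik}$. The other conditions defining $S_n$ can be checked on source and target. Thus $\delta_kx\in S_n(EC)$, and we have a natural transformation $\delta_k\colon X_n\to X_n\circ E$.

Next we identify the quotient. We have $u_kv_k=\theta_k^*$, where $\theta_k(i)$ is $k-1$ for $i<k$ and $k$ otherwise. Inequalities of monotone maps give a natural square
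$$(p_{k-1}^*x\to p_k^*x)\longrightarrow(\mathrm{const}_{k-1}^*x\to\theta_k^*x).$$
It is a pushout in each of the three cases in (3), and $\mathrm{const}_{k-1}^*x$ is zero. Therefore
$$X_n(s)\delta_k=p_{k-1}^*,\qquad X_n(m)\delta_k=p_k^*,\qquad X_n(q)\delta_k\simeq u_kv_k.$$

Write $\alpha_E\colon X_n\circ E\to H\circ E$ for $\alpha$ evaluated on the categories $EC$. Naturality of $\alpha$ and (1) give
$$\alpha\,p_k^*=H(m)\,\alpha_E\,\delta_k=\big(H(s)+H(q)\big)\,\alpha_E\,\delta_k=\alpha\,p_{k-1}^*+\alpha\,u_kv_k.$$
Sum over $k$. Since $p_n^*=\mathrm{id}$ and $p_0^*$ factors through $X_0$, we obtain (2). ∎

## 4. Additivity: one pushout

**Proposition 4.** *The functor $(s,q)$ induces an equivalence $|\iota S_\bullet(EC)|\to|\iota S_\bullet(C\times C)|$.*

*Proof.* Put $Z=\iota S_\bullet(EC)$, and let $e\colon Z\to Z$ be induced by $\sigma\circ(s,q)$. Since $(s,q)\sigma\simeq\mathrm{id}$, it suffices to show that $|e|\simeq\mathrm{id}$.

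*The subdivision.* Identify the join $[n]*[n]$ with $\{0,1\}\times[n]$ in the lexicographic order, and let $(\mathrm{sd}\,Z)_n=Z([n]*[n])$. For an $n$-simplex $t\colon[n]\to[1]$ of $\Delta^1$, define
$$c_t\colon[n]\to[n]*[n],\qquad c_t(i)=(t(i),i).$$
These maps are monotone and natural in the pair $([n],t)$. The two constant maps $t$ give the inclusions $c_0,c_1$ of the two halves, and always $c_0\le c_t$.

The map $c_0^*\colon\mathrm{sd}\,Z\to Z$ is an equivalence on realizations. Indeed, it is the diagonal of the bisimplicial map $Z([a]*[b])\to Z([a])$. For fixed $a$, this is an augmented simplicial space in $b$. It has an extra degeneracy, induced by the map $[a]*[0]*[b]\to[a]*[b]$ that sends the middle point to the last point of $[a]$. Now apply (F1).

*The homotopy.* Write $z\in(\mathrm{sd}\,Z)_n$ as an arrow $A\to B$ in $S_{2n+1}C$. For $t\colon[n]\to[1]$, form the span
$$c_t^*A\longleftarrow c_0^*A\longrightarrow c_0^*B.\tag{4}$$
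As a functor $\mathrm{Ar}[n]\to PC$, it lies in $S_n(PC)$, because its two projections are $c_t^*A\in S_nC$ and $c_0^*z\in S_n(EC)$. It is the restriction of $z$ along a map of posets that is natural in $([n],t)$. Composing with the fixed exact functor $\mathrm{po}$ therefore gives a simplicial map
$$h\colon\Delta^1\times\mathrm{sd}\,Z\to Z,\qquad h_t(z)=\big(c_t^*A\rightarrowtail c_t^*A\cup_{c_0^*A}c_0^*B\big).$$

*Its two ends.* For $t=0$, the left arrow of (4) is the identity, so $h_0\simeq c_0^*$.

For $t=1$, the left arrow at $(i,j)$ factors as
$$A_{c_0i,\,c_0j}\longrightarrow A_{c_0j,\,c_0j}\longrightarrow A_{c_1i,\,c_1j},$$
and the middle term is zero. This factorization is again given by restriction along a map of posets, natural in $[n]$. On the ∞-category of diagrams $U\leftarrow0\leftarrow V\rightarrowtail W$, the pasting law gives a natural equivalence $U\cup_VW\simeq U\vee W/V$ under $U$. Hence, as simplicial maps,
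$$h_1(z)\simeq\sigma\big(c_1^*A,\ c_0^*(B/A)\big).$$

Finally, $(t,z)\mapsto\sigma(c_t^*A,\,c_0^*(B/A))$ is a simplicial homotopy from $e\,c_0^*$ to this last map. Thus
$$|c_0^*|\simeq|h_0|\simeq|h_1|\simeq|e|\circ|c_0^*|.$$
Since $|c_0^*|$ is an equivalence, $|e|\simeq\mathrm{id}$. ∎

## 5. Proof of Theorem A

*Additivity.* The functor $|X|=|\iota S_\bullet|$ preserves finite products by (F1). Its values are connected because $X_0\simeq *$, so it is grouplike. It inverts $(s,q)$ by Proposition 4. By Lemma 2, both $|X|$ and $K=\Omega|X|$ are additive.

*Universality.* Let $G$ be additive. By Lemma 2(b), $G\simeq\Omega H$ for an additive $H$ with connected values. Consider
$$\mathrm{Map}(|X|,H)\xrightarrow{\ \Omega\ }\mathrm{Map}(K,G)\xrightarrow{\ \eta^*\ }\mathrm{Map}(\iota,G)\simeq\mathrm{Map}(\Sigma\iota,H).$$
The first map is an equivalence by Lemma 2(b). The composite is the equivalence of Proposition 3. Hence $\eta^*$ is an equivalence.

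*Filtered colimits.* Let $(C_\lambda)$ be a filtered diagram in $\mathrm{Wald}$, and let $C$ be the colimit of the underlying ∞-categories. Mapping spaces, and ∞-categories of diagrams indexed by a finite poset, commute with this colimit. Since filtered colimits of spaces commute with finite limits, each $C_\lambda\to C$ preserves zero objects and pushouts along cofibrations.

Call a map in $C$ a cofibration if it is equivalent to the image of one. A finite diagram in $C$ with specified cofibrations lifts to such a diagram in some $C_\lambda$. So $C$ is a Waldhausen ∞-category, and a functor out of $C$ is exact if and only if it is exact on each $C_\lambda$. Thus $C$ is the colimit in $\mathrm{Wald}$.

The finitely many conditions defining $S_n$ say that certain maps are cofibrations, and that certain comparison maps out of zero objects or pushouts are equivalences. If they hold in $C$, they hold at some stage. Hence $S_nC\simeq\operatorname{colim}S_nC_\lambda$. Since $\iota$, realization and $\Omega$ preserve filtered colimits, so does $K$. ∎

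## 6. Proof of Theorem B

To replace $\iota$ by another functor, we need $S_nC$ to be an object of $\mathrm{Wald}$. For $i\le j\le l$, define
$$\mathrm{ev}_{ijl}\colon S_nC\to EC,\qquad x\mapsto(x_{ij}\rightarrowtail x_{il}).$$
As usual, a map in $S_nC$ is a cofibration if every $\mathrm{ev}_{ijl}$ takes it to a good square. Good squares compose in both directions, so it suffices to check $l=j+1$.

By Lemma 1 and the commutation of pushouts, $S_nC$ is a Waldhausen ∞-category with pointwise pushouts along cofibrations. The simplicial operators, and the functors induced by exact functors, are exact. The functor $S_n\colon\mathrm{Wald}\to\mathrm{Wald}$ preserves finite products. It preserves filtered colimits by the argument of §5, which applies equally to the conditions defining its cofibrations.

**Lemma 5.** *Propositions 3 and 4 hold with $\iota$ replaced by any reduced functor $\phi\colon\mathrm{Wald}\to\mathrm{Spc}$.*

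*Proof.* All the maps and natural equivalences constructed in those proofs exist before applying $\iota$. In particular, the two simplicial homotopies come from natural transformations of diagrams of ∞-categories indexed by $(\Delta_{/[1]})^{\mathrm{op}}$. Mapping spaces in $\mathrm{Wald}$ are unions of components of those in $\mathrm{Cat}_\infty$. So we may apply $\phi$ instead of $\iota$ once we know that the functors involved are exact.

Only (4) and $\delta_k$ need checking. Both preserve zero objects and pointwise pushouts, so only cofibrations are at issue.

The projection $PC\to C\times EC$ is exact and detects cofibrations. It therefore detects good squares, so $S_n(PC)\to S_nC\times S_n(EC)$ detects cofibrations. The projections $z\mapsto c_t^*A$ and $z\mapsto c_0^*z$ of (4) are exact. Hence (4) is exact.

By (3), the functor $\mathrm{ev}_{i,j,j+1}\delta_k$ is either zero or an evaluation $S_nC\to EC$ followed by one of three functors $EC\to EEC$. These send $f\colon A\rightarrowtail B$ to
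$$\mathrm{id}_A\to\mathrm{id}_B,\qquad \mathrm{id}_A\to f,\qquad f\xrightarrow{=}f.$$
Apply them to a good square $f\to f'$. On sources we obtain the cofibrations $\mathrm{id}_A\to\mathrm{id}_{A'}$ (twice) and $f\to f'$. The corner maps are, respectively,
$$\mathrm{id}_{B\cup_AA'}\to\mathrm{id}_{B'},\qquad (A'\rightarrowtail B\cup_AA')\to(A'\rightarrowtail B'),\qquad f'\xrightarrow{=}f'.$$
All three are cofibrations in $EC$. So $\delta_k$ is exact. ∎

**Values in spaces.** If $\phi$ preserves finite products, the first two paragraphs of §5 now apply verbatim. They show that $\Omega|\phi S_\bullet|$ is the initial additive functor under $\phi$.

For a general reduced $\phi$, the 1-skeleton maps $\Sigma\phi_n\to\phi_{n+1}$ define a spectrum-valued functor
$$\mathbf D=\operatorname*{colim}_n\Sigma^{-n}\Sigma^\infty\phi_n,\qquad\text{with}\qquad D\phi:=\Omega^\infty\mathbf D\simeq\operatorname*{colim}_n\Omega^n\phi_n.$$

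We first show that $D\phi$ is additive. If $Y_\bullet$ is a simplicial $r$-connective spectrum with $Y_0=0$, then $|Y|$ is $(r+1)$-connective, because $\pi_r|Y|$ is a quotient of $\pi_rY_0$. By induction $\Sigma^\infty\phi_n$ is $n$-connective, so $\mathbf D$ is connective.

Let $\chi_n(C,C')$ be the cofiber of
$$\Sigma^\infty\phi_n(C)\oplus\Sigma^\infty\phi_n(C')\to\Sigma^\infty\phi_n(C\times C').$$
It vanishes if either variable is zero, and $\chi_{n+1}(C,C')\simeq|\chi_n(S_\bullet C,S_\bullet C')|$. Realizing one variable at a time shows inductively that $\chi_n$ is $2n$-connective. Hence $\operatorname{colim}_n\Sigma^{-n}\chi_n=0$, and $\mathbf D$ preserves finite products.

By Proposition 4 and Lemma 5, $\phi_n$ inverts $(s,q)$ for $n\ge1$, so $\mathbf D$ does too. Thus $D\phi$ is additive by Lemma 2(b).

Now let $G$ be additive, and write $G=\Omega^\infty\mathbf G$ as in Lemma 2(b). Each $G_n=\Omega^\infty\Sigma^n\mathbf G$ is additive, and
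$$\mathrm{Map}(D\phi,G)\simeq\mathrm{Map}(\mathbf D,\mathbf G)\simeq\lim_n\mathrm{Map}(\phi_n,G_n).$$
The transition maps
$$\mathrm{Map}(\phi_{n+1},G_{n+1})\to\mathrm{Map}(\Sigma\phi_n,G_{n+1})\simeq\mathrm{Map}(\phi_n,G_n)$$
are equivalences by Proposition 3 for $\phi_n$. So restriction $\mathrm{Map}(D\phi,G)\to\mathrm{Map}(\phi,G)$ is an equivalence.

**Values in an ∞-topos.** For an ∞-category of presheaves, apply the adjunction just obtained objectwise. A general $\mathcal T$ has a fully faithful functor $R$ to an ∞-category of presheaves, with a left exact left adjoint $L$ [HTT, 6.1.0.4].

Both $L$ and $R$ preserve finite products. Composition with either therefore preserves reduced functors, additive functors, and functors that preserve finite products. Hence $\phi\mapsto LD(R\phi)$ is the required left adjoint. It is given by the stated formulas, because $LR\simeq\mathrm{id}$ and $L$ commutes with colimits and with $\Omega$.

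Finally, $S_n$ and the loop functor of $\mathcal T$ preserve filtered colimits. The formula then shows that $D\phi$ is finitary whenever $\phi$ is. ∎
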